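\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\fQ{\mathfrak Q}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[Squares in Piatetski-Shapiro sequences]{A Square-Root Bound for Squares in Piatetski-Shapiro Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $c>1$, $c\notin\N$, the equation $\fl{n^c}=sm^2$ has at most $N^{1/2+o(1)}$ solutions with $n\le N$, uniformly in $s$. In earlier bounds the exponent tends to $1$ as $c$ grows. It follows that for $c>2$ the square-free part of $\fl{n^c}$ exceeds $N^{c/(2c-1)-\eps}$ for almost all $n\le N$. These results come from a bound of Bombieri--Pila type for integer points near a monomial curve. By a different argument, we show that $\fl{n^c}$ is a square infinitely often for every $c\in(1,8/7)$.
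\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and formulation of the problem}

Let $c>1$, $c\notin\N$. Liu, Shparlinski and Zhang~\cite{LSZ} have asked how often the \emph{Piatetski-Shapiro sequence} (PS-sequence) $(\fl{n^c})_{n\in\N}$ takes a square value or, more generally, a value with a prescribed square-free part. Following them, we put
$$
Q_c(s;N)=\#\{(m,n)\in\N^2:\ \fl{n^c}=sm^2,\ n\le N\}
$$
and
$$
\fQ_c(S,N)=\sum_{\substack{s\le S\\ s\ \text{square-free}}}Q_c(s;N).
$$
Upper bounds on these quantities control the size of the square-free part of $\fl{n^c}$ and the number of distinct fields $\Q(\sqrt{\fl{n^c}})$.

For $c$ close to $1$, exponent pairs give an asymptotic formula for $Q_c(s;N)$, see~\cite[Theorem~2.1]{LSZ}; the average $\fQ_c(S,N)$ with $c<2$ has been studied further by W.~Zhang~\cite{Zh}. For large $c$ much less is known. The square sieve gives
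\begin{equation}\label{eq:old}
Q_c(s;N)\le N^{1-\beta/(2c^2)+o(1)}\qquad(c>2)
\end{equation}
with an absolute constant $\beta>0$, see~\cite[Theorem~2.2]{LSZ}. One can also regard the solutions as integer points close to the curve $y=s^{-1/2}t^{c/2}$. For $s=1$, the higher derivative test of Huxley and Sargos~\cite{HS} then saves an exponent of order $1/c$. In both cases the saving tends to zero as $c\to\infty$.

Here we obtain the exponent $1/2$ for all $c$. We also extend the range of $c$ in which exponent pairs give infinitely many squares.

\subsection{Our approach}

The upper bounds rest on the determinant method of Bombieri and Pila~\cite{BP}. Huxley~\cite{Hux} has adapted it to sufficiently thin neighbourhoods of curves. We treat the distance to the curve as a second small variable, as in the approximate determinant method of Heath-Brown~\cite{HB2}, see also~\cite{AM}. This places the integer points from a short piece of the neighbourhood on an auxiliary algebraic curve. Auxiliary polynomials of this kind, on pieces of essentially the same length, also underlie the algorithms of Stehl\'e~\cite{St} and of Brisebarre and Hanrot~\cite{BH}, where one assumes heuristically that two of them are coprime.

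The main difficulty is that an auxiliary curve $F=0$ may stay inside the neighbourhood and carry many integer points. We overcome it in two steps. Lemma~\ref{lem:curve} bounds the number of these points by a negative power of the \emph{size} of $F$ on the piece. It is a local relative of the bounds of Ellenberg and Venkatesh~\cite{EV} and Walsh~\cite{Wa}, which improve with the height of $F$. Next, the Tur\'an--Nazarov inequality shows that if $F$ is very small on one piece, then $|F|<1$ on many adjacent pieces, and all integer points there are zeros of $F$. The two effects compensate each other. For graphs of polynomials, a repulsion of this type appears in the treatment of major arcs in~\cite{HS}.

\subsection{Notation}

The expressions $Y\ll Z$, $Z\gg Y$ and $Y=O(Z)$ mean that $|Y|\le CZ$ for a constant $C$, and $Y\asymp Z$ means $Y\ll Z\ll Y$. Implied constants and quantities $o(1)$ may depend on the fixed parameters $c$, $c_1$, $c_2$, $\theta$, $A$ and $\eps$, but never on $s$ or $S$. We write $|J|$ for the Lebesgue measure of a set $J\subseteq\R$, and $|P|_2$ for the Euclidean norm of the coefficient vector of a real polynomial $P$. Fractions $p/q$ are in lowest terms.

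\section{Main Results}

\subsection{Results for a fixed $s$}

Our principal result replaces~\eqref{eq:old}.

\begin{theorem}\label{thm:main}
For any $c>1$, $c\notin\N$, uniformly in $s\le N^c$ we have
\begin{equation}\label{eq:main1}
Q_c(s;N)\le N^{1/2+o(1)}
\end{equation}
as $N\to\infty$. If $c\ge 5/2$, or if $c>2$ and $s\ge N^{c/5}$, then
\begin{equation}\label{eq:main2}
Q_c(s;N)\le s^{-1/(2c)}N^{1/2+o(1)}.
\end{equation}
\end{theorem}

When $c$ is an odd integer, $n^c$ is a square for exactly $\fl{N^{1/2}}$ values of $n\le N$. Thus no PS-sequence is essentially richer in squares than the sequence of cubes. We do not expect the exponent $1/2$ to be attained for a fixed $c\notin\N$, since the probabilistic model predicts $N^{\max\{1-c/2,0\}+o(1)}$ squares, apart from the obvious ones for rational $c$.

We now turn to the existence of squares. With an exponent pair $(\kappa,\lambda)$, the asymptotic formula of~\cite[Theorem~2.1]{LSZ} for $s=1$ requires $c<2/(1+\kappa+\lambda)$. The range given in~\cite{LSZ} is $c<56/51$, and the pair $(13/84+\eps,55/84+\eps)$ of Bourgain~\cite{Bo} gives $c<21/19\approx1.105$. To reach $8/7\approx1.143$ in this way one would need $\kappa+\lambda\le 3/4$.

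\begin{theorem}\label{thm:exist}
For any $c$ with $1<c<8/7$, the sequence $(\fl{n^c})_{n\in\N}$ contains infinitely many squares. More precisely, $Q_c(1;N)\gg N^{(c-1)/2}$ for all large $N$.
\end{theorem}

\subsection{Results on average over $s$}

For $c\ge5/2$, summing~\eqref{eq:main2} gives
$$
\fQ_c(S,N)\le S^{1-1/(2c)}N^{1/2+o(1)}.
$$
For large $c$, the estimate $\fQ_c(S,N)=o(N)$ is obtained in~\cite[Corollary~2.6]{LSZ} for $S\le N^{2\beta/(3c^2)-\eps}$. We can now take $S$ beyond $N^{1/2}$.

\begin{cor}\label{cor:aver}
For any $c>2$, $c\notin\N$, any $\eps>0$ and $S\le N^{c/(2c-1)-\eps}$, we have $\fQ_c(S,N)=o(N)$. Furthermore, there are at least $N^{c/(2c-1)+o(1)}$ distinct fields among $\Q(\sqrt{\fl{n^c}})$, $n\le N$.
\end{cor}

For $1<c<2$, both statements follow at once from~\eqref{eq:main1} with $1/2$ in place of $c/(2c-1)$.

\subsection{Results on integer points near curves}

Theorem~\ref{thm:main} is derived from the following general bound.

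\begin{theorem}\label{thm:curve}
Fix $A\ge2$ and $\theta>0$ with $\theta,1/\theta\notin\N$. Let the real numbers $2\le U\le V$ and $X\le V^A$ satisfy one of the conditions
$$
{\rm(a)}\ \ X\ge\max\{V^2,U^{5/2}\};\qquad
{\rm(b)}\ \ X=V^2;\qquad
{\rm(c)}\ \ X=U^2>V.
$$
Then for any $\eps>0$ the number $R$ of points $(t,y)\in\Z^2$ with
$$
U/A\le t\le AU\mand \left|y-V(t/U)^\theta\right|\le AV/X
$$
satisfies
$$
R\ll V^\eps\left(\exp\left(\frac{\log U\log V}{\log X}\right)+\rho\right),
$$
where $\rho=0$ if $\theta\notin\Q$, and $\rho=\min\{U^{1/q},V^{1/p}\}$ if $\theta=p/q$.
\end{theorem}

It also allows us to replace the squares by a second PS-sequence.

\begin{cor}\label{cor:inter}
Let $c_2>c_1\ge2$ be real, with $c_2\ge5/2$ and $c_2/c_1\notin\N$. The number of common terms up to $X$ of the sequences $(\fl{n^{c_1}})$ and $(\fl{n^{c_2}})$ is at most $X^{1/(c_1c_2)+o(1)}$, unless $c_2/c_1=p/q$ with $q<c_1$. If $c_2/c_1=p/q$ with $q\le c_1$, then this number is $X^{1/(qc_2)+o(1)}$.
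\end{cor}

For example, if $c>2$ is irrational and $k\ge3$, then $\fl{n^c}$ is a $k$th power for at most $N^{1/k+o(1)}$ values of $n\le N$. The last statement of the corollary shows that each of the two terms in Theorem~\ref{thm:curve} can be attained.

\section{Preparations}

\subsection{Some general statements}

The algebraic lemma of Yomdin and Gromov (see~\cite{Bu} for a complete proof) contains the following statement. For any $D$ and $k$, the zero set in $[0,1]^2$ of a nonzero real polynomial of degree at most $D$ is the union of the images of $O_{D,k}(1)$ maps $\varphi:(0,1)\to[0,1]^2$, possibly constant, whose derivatives up to order $k$ are continuous and bounded by $1$. We use it in the following form.

\begin{lemma}\label{lem:arcs}
Let $\mathcal B\subset\R^2$ be a closed bounded box, let $P\ne0$ be a real polynomial of degree at most $D$, and let $0<\eta\le1$. The zeros of $P$ in $\mathcal B$ can be covered by $O(\eta^{-1})$ sets, called arcs, with the following property. For any $h\le D$, any points $\mathbf z_1,\ldots,\mathbf z_h$ of one arc, and any real polynomials $H_1,\ldots,H_h$ of degree at most $D$ with $|H_l|_2\le1$, we have
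$$
\det\left(H_l(\mathbf z_i)\right)_{1\le i,l\le h}\ll\eta^{h(h-1)/2}.
$$
The implied constants depend only on $\mathcal B$ and $D$.
\end{lemma}

\begin{proof}
We rescale $\mathcal B$, take the above maps $\varphi$ with $k=D$, and cut $(0,1)$ into $O(\eta^{-1})$ intervals of length at most $\eta$. The arcs are the images of these intervals. If $\mathbf z_i=\varphi(v_i)$ are distinct, then the determinant equals $\prod_{i<j}(v_j-v_i)$ times a determinant of divided differences of the functions $H_l\circ\varphi$, and these are $O(1)$.
\end{proof}

Nazarov~\cite{Na} has proved that for $g(v)=\sum_{l=1}^k a_l\exp(\lambda_lv)$, an interval $J$ and a set $E\subseteq J$ of positive measure,
$$
\sup_J|g|\le \exp\left(|J|\max_l|\mathrm{Re}\,\lambda_l|\right)\left(\frac{C|J|}{|E|}\right)^{k-1}\sup_E|g|
$$
with an absolute constant $C$. The substitution $t=U\exp(v)$ gives:

\begin{lemma}\label{lem:TN}
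Let $g(t)$ be a linear combination of at most $k$ powers $t^{\lambda}$ with $\lambda\in[0,D]$, where $k\ge2$. Let $J\subseteq[U/A,AU]$ be an interval with $\sup_J|g|\ge1$. Then for $0<\eta\le1$,
$$
\left|\{t\in J:\ |g(t)|\le\eta\}\right|\ll|J|\,\eta^{1/(k-1)},
$$
where the implied constant depends only on $A$ and $D$.
\end{lemma}

\subsection{Blocks and local coordinates}\label{sec:local}

For the rest of this section we are in the setting of Theorem~\ref{thm:curve}, with $0<\eps<1$. Since $V\le X$, we have $R\ll U$. Hence we may assume that $U\ge V^\eps$ and that $U$ is large. We write
$$
V=U^\mu,\qquad X=U^\xi,\qquad \omega=\mu/\xi,
$$
so that the first term of the desired bound is $U^\omega$, and
\begin{equation}\label{eq:ranges}
1\le\mu\le1/\eps,\qquad 2\le\xi\le A/\eps,\qquad 1/A\le\omega<1.
\end{equation}
All estimates are uniform in these ranges.

Put $f(t)=V(t/U)^\theta$ and $\delta=A^{1+\theta}/X$. For an interval $J\subseteq J_0=[U/A,AU]$ and a real polynomial $G(t,y)$ we define
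$$
\cS(J)=\{(t,f(t)(1+z)):\ t\in J,\ |z|\le\delta\},
$$
$$
\cP(J)=\cS(J)\cap\Z^2,\qquad \|G\|_J=\sup_{\cS(J)}|G|.
$$
Then $R\le\#\cP(J_0)$, and each value of $t$ occurs in $O(1)$ points of $\cP(J_0)$. We divide $J_0$ into $\rf{U^\omega}$ closed intervals of equal length $L\asymp U^{1-\omega}$, which we call \emph{blocks}.

The \emph{weight} of $t^iy^j$ is $i+\mu j$, and the weight of a polynomial is the largest weight of its monomials. It is additive on products and is at least the degree. Let $\Lambda_W$ be the lattice of polynomials in $\Z[t,y]$ of weight at most $W$, and let $n_W$ be its rank. Thus $n_W=0$ for $W<0$, and
\begin{equation}\label{eq:nW}
n_W=\frac{W^2}{2\mu}+O(W+1)\qquad(W\ge0).
\end{equation}
We only use weights $W$ that are bounded in terms of $\theta$, $A$ and $\eps$. The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on such a bound. However, \emph{the constants in the $O$-terms which count monomials or occur in exponents do not depend on $W$.}

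Put $r=\rf{2A(A/\eps+1)}$, so that $r\ge2\xi$ and $r\omega\ge\xi+1$. Let $T(\sigma)$ be the Taylor polynomial of degree $r$ of $(1+\sigma)^\theta$ at $\sigma=0$. On a block $I=[t_0,t_0+L]$ we introduce coordinates $(u,w)$ by
\begin{equation}\label{eq:coord}
t=t_0+Lu,\qquad y=f(t_0)\left(T(Lu/t_0)+\delta w\right).
\end{equation}
This is a polynomial automorphism of $\R^2$, and we write $\widetilde G(u,w)$ for $G(t,y)$ in the new coordinates. For $0\le\sigma\le L/t_0$ we have $(1+\sigma)^\theta-T(\sigma)\ll\delta/U$. Hence in these coordinates $\cS(I)$ contains $[0,1]\times[-1/2,1/2]$ and is contained in $[0,1]\times[-2,2]$. By compactness, for real polynomials of bounded weight,
\begin{equation}\label{eq:norms}
\|G\|_I\asymp|\widetilde G|_2\mand |\widetilde F\widetilde G|_2\asymp|\widetilde F|_2\,|\widetilde G|_2 .
\end{equation}

For a polynomial $P$, let $\kappa_{a,b}(P)$ be the coefficient of $\sigma^a\tau^b$ in $P(1+\sigma,T(\sigma)+\tau)$. These linear forms depend only on $\theta$ and $r$, and together they determine $P$. With $G^*(t,y)=G(t_0t,f(t_0)y)$ we have
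\begin{equation}\label{eq:expand}
\widetilde G(u,w)=\sum_{a,b}\kappa_{a,b}(G^*)\,(L/t_0)^a\delta^b\,u^aw^b,
\qquad (L/t_0)^a\delta^b\asymp U^{-\omega a-\xi b}.
\end{equation}
If $F\in\Z[t,y]$ is nonzero of weight $d$, then
\begin{equation}\label{eq:Fstar}
|F^*|_2\gg U^d.
\end{equation}
Only $a\le rd$ and $b\le d$ occur in~\eqref{eq:expand} for $G=F$, so we have the crude bound
\begin{equation}\label{eq:crude}
\|F\|_I\gg U^{-(r+\xi)d}.
\end{equation}

\subsection{Auxiliary curves}

For a given block, let $\Delta_W$ be the covolume of the lattice $\{\widetilde G:\ G\in\Lambda_W\}$ in its real span, with respect to $|\cdot|_2$. We set $\Delta_W=1$ for $W<0$.

\begin{lemma}\label{lem:aux}
For any block $I$ and $W\ge1$ we have $\Delta_W\ll U^{O(W^2)}$. Moreover, there is $W_0=W_0(A,\eps)$ such that $\cP(I)$ is covered by the zero sets of $O(U^\eps)$ nonconstant irreducible polynomials $F\in\Z[t,y]$ of weight at most $W_0$.
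\end{lemma}

\begin{proof}
Let $\alpha_1,\alpha_2$ lie in a fixed compact subset of $(0,\infty)$. Counting lattice points in a triangle, we see that the $k$th smallest of the numbers $\alpha_1a+\alpha_2b$, with integers $a,b\ge0$, is $\sqrt{2\alpha_1\alpha_2k}+O(1)$. So the sum of the $n$ smallest is
\begin{equation}\label{eq:sum}
\tfrac23\sqrt{2\alpha_1\alpha_2}\;n^{3/2}+O(n).
\end{equation}

Consider the matrix whose rows are the coefficient vectors of $\widetilde G$, where $G$ runs over the $n=n_W$ monomials in $\Lambda_W$. By~\eqref{eq:expand}, the entry in row $t^iy^j$ and column $u^aw^b$ is $\ll U^{i+\mu j-\omega a-\xi b}$. Since $\Delta_W^2$ is the sum of the squares of the maximal minors, \eqref{eq:sum} gives
\begin{equation}\label{eq:vol}
\Delta_W\ll U^{\frac23\left(\sqrt{2\mu}-\sqrt{2\omega\xi}\right)n^{3/2}+O(n)}.
\end{equation}
As $\omega\xi=\mu$, the first statement follows.

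Now cut $I$ into $\rf{U^\eps}$ equal intervals $I'$. On each of them we use the coordinates~\eqref{eq:coord} with the left endpoint and length of $I'$. The corresponding covolume $\Delta_W'$ satisfies~\eqref{eq:vol} with $\omega+\eps$ in place of $\omega$. Since $(\omega+\eps)\xi\ge(1+\eps)\mu$, we have $\Delta'_W\ll U^{-1}$ for a sufficiently large $W=W_0$.

The points of $\cP(I')$ have bounded local coordinates. By the Cauchy--Binet formula, the determinant of the values of the $n$ monomials at any $n$ of these points is $\ll\Delta_W'$. It is an integer, so it vanishes. Therefore some nonzero element of $\Lambda_{W_0}$ vanishes on $\cP(I')$, and we take its irreducible factors.
\end{proof}

\subsection{Integer points on an auxiliary curve}

The bound~\eqref{eq:local} below is the key estimate. The bound~\eqref{eq:global} is known, see~\cite{BP,HB1}, and we include its short proof.

\begin{lemma}\label{lem:curve}
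Let $F\in\Z[t,y]$ be nonconstant and irreducible, of weight $d\le W_0$. For any block $I$ we have
\begin{equation}\label{eq:local}
\#\{\mathbf z\in\cP(I):\ F(\mathbf z)=0\}\ll U^\eps\left(1+\|F\|_I^{-\mu/d^2}\right).
\end{equation}
We also have
\begin{equation}\label{eq:global}
\#\{\mathbf z\in\cP(J_0):\ F(\mathbf z)=0\}\ll U^{\mu/d+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Order the monomials by weight and then by degree in $y$, and let $t^{i_0}y^{j_0}$ be the leading monomial of $F$. Thus $i_0+\mu j_0=d$. For $Y\ge0$, the number $h_Y=n_Y-n_{Y-d}$ counts the monomials $t^iy^j$ of weight at most $Y$ with $i<i_0$ or $j<j_0$. Hence
\begin{equation}\label{eq:hY}
h_Y=i_0Y/\mu+j_0Y+O(1)=dY/\mu+O(1).
\end{equation}

Let $W$ be a large constant, chosen below, and put
$$
\Phi=\min\{1,\|F\|_I\},\qquad \eta=U^{-\eps}\Phi^{\mu/d^2}.
$$
We apply Lemma~\ref{lem:arcs} to $\widetilde F$ in $[0,1]\times[-2,2]$, with $D$ large in terms of $W$ and $r$. To prove~\eqref{eq:local} it is enough to show that no arc contains more than $dW$ points of $\cP(I)$. Suppose that some arc does.

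Let $0\le Y\le W$ and $h=h_Y$. The polynomial $F$ is primitive, so by the Gauss lemma $F\Lambda_{Y-d}$ consists of all elements of $\Lambda_Y$ that are divisible by $F$ in $\Q[t,y]$. Hence a basis of $F\Lambda_{Y-d}$ can be completed to a basis of $\Lambda_Y$ by some $G_1,\ldots,G_h$. A nontrivial rational combination of these is coprime to $F$, so by the B\'ezout theorem it has at most $dW$ common zeros with $F$. Thus there are integer points $\mathbf z_1,\ldots,\mathbf z_h$ on our arc with
\begin{equation}\label{eq:det1}
\left|\det\left(G_l(\mathbf z_i)\right)\right|\ge1.
\end{equation}

Project $\widetilde G_1,\ldots,\widetilde G_h$ onto the orthogonal complement of the span of $\{\widetilde F\widetilde G:\ G\in\Lambda_{Y-d}\}$, and let $\Gamma_Y$ be the volume of the parallelepiped spanned by the projections. Projecting changes each $\widetilde G_l$ by a multiple of $\widetilde F$, so it does not change the determinant in~\eqref{eq:det1}. We express the projections in an orthonormal basis $H_1,\ldots,H_h$ of their span. Then Lemma~\ref{lem:arcs} gives
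$$
1\ll\Gamma_Y\,\eta^{h(h-1)/2}.
$$
By~\eqref{eq:norms}, multiplication by $\widetilde F$ multiplies all lengths by a factor $\gg\Phi$. So the covolume of the image of $F\Lambda_{Y-d}$ is $\gg\Phi^{n_{Y-d}}\Delta_{Y-d}$. The product of this covolume and $\Gamma_Y$ is $\Delta_Y$, and therefore
$$
\Delta_Y\gg\Phi^{n_{Y-d}}\,\eta^{-h_Y(h_Y-1)/2}\,\Delta_{Y-d}.
$$

We use this for all nonnegative $Y$ among $W,W-d,W-2d,\ldots$, and obtain
$$
\Delta_W\gg\Phi^{\Sigma_1}\eta^{-\Sigma_2},
$$
where, by~\eqref{eq:nW} and~\eqref{eq:hY},
\begin{align*}
\Sigma_1&=\sum_Y n_{Y-d}=\frac{W^3}{6\mu d}+O(W^2),\\
\Sigma_2&=\sum_Y\frac{h_Y(h_Y-1)}2=\frac{dW^3}{6\mu^2}+O(W^2).
\end{align*}
Thus $\Sigma_1/\Sigma_2=\mu/d^2+O(1/W)$. Now Lemma~\ref{lem:aux} and~\eqref{eq:crude} give
$$
\eta^{-1}\ll U^{O(1/W)}\Phi^{-\mu/d^2+O(1/W)}\ll U^{O(1/W)}\Phi^{-\mu/d^2}.
$$
The constants in the exponents may depend on $W_0$, but not on $W$. We choose $W$ so that the last exponent of $U$ is at most $\eps/2$. For large $U$ this contradicts the definition of $\eta$, which proves~\eqref{eq:local}.

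For~\eqref{eq:global} we use the coordinates $(t/U,y/V)$, which are bounded on $\cS(J_0)$, and apply Lemma~\ref{lem:arcs} with $\eta=U^{-\mu/d-\eps}$. Let $G_1,\ldots,G_h$ be the $h=h_W$ monomials of weight at most $W$ that are not divisible by $t^{i_0}y^{j_0}$. No nontrivial combination of them is divisible by $F$, and their weights sum to $dW^2/(2\mu)+O(W)$. An arc with more than $dW$ integer points again leads to~\eqref{eq:det1}, and so to
$$
1\ll U^{dW^2/(2\mu)+O(W)}\eta^{h(h-1)/2}=U^{-\eps d^2W^2/(2\mu^2)+O(W)}.
$$
This is impossible for a sufficiently large constant $W$ and large $U$.
\end{proof}

\subsection{Polynomials of small weight}

The exponents in Lemmas~\ref{lem:TN} and~\ref{lem:curve} are compatible when
\begin{equation}\label{eq:regular}
n_d-1\le d^2/\mu .
\end{equation}
By~\eqref{eq:nW} this holds for large $d$. We now show that polynomials of the remaining weights are never small. This is the reason for the conditions (a), (b) and (c).

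\begin{lemma}\label{lem:small}
Let $F\in\Z[t,y]$ have weight $d\ge\mu$. If~\eqref{eq:regular} fails, then $\|F\|_I\gg1$ for every block $I$.
\end{lemma}

\begin{proof}
We first determine when~\eqref{eq:regular} can fail. Put $v=d/\mu$ and $k=\fl v$. From $n_d\le\sum_{j=0}^k(d-j\mu+1)$ we get
$$
d^2/\mu-(n_d-1)\ge\mu\left(v^2-(k+1)v+\frac{k(k+1)}2\right)-k.
$$
The right side increases with $v\ge k$ and equals $\mu k(k-1)/2-k$ at $v=k$. So~\eqref{eq:regular} holds if $k\ge3$, or if $k=2$ and $\mu\ge2$. It also holds if $k=2$ and $d\ge2\mu+1$, since then the right side is at least $\mu+1/\mu-1$. If $\mu<2$ and $2\mu\le d<2\mu+1$, the possibilities are as follows:
$$
\begin{array}{c|c|c|c}
d&\text{range of }\mu&n_d-1&d^2/\mu\\ \hline
\mu+2&1<\mu<2&7&\ge8\\
3&1<\mu<3/2&6&\ge6\\
4&3/2<\mu<2&8&\ge8\\
2\mu&1\le\mu<2&\fl{2\mu}+3&4\mu
\end{array}
$$
Hence we may assume that either $\mu\le d<2\mu$, or $d=2\mu$ and $\mu<5/4$.

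We claim that a real polynomial $P$ of weight at most $d$ is zero if
\begin{equation}\label{eq:jet}
\kappa_{a,b}(P)=0\qquad\text{whenever }\omega a+\xi b\le d.
\end{equation}
By~\eqref{eq:ranges}, only finitely many linear systems occur in~\eqref{eq:jet}. So the claim, together with~\eqref{eq:norms}, \eqref{eq:expand} and~\eqref{eq:Fstar}, gives the desired bound
$$
\|F\|_I\gg U^{-d}\max_{\omega a+\xi b\le d}|\kappa_{a,b}(F^*)|\gg U^{-d}|F^*|_2\gg1.
$$

To prove the claim, note that $d/\omega\le2\xi\le r$. Hence~\eqref{eq:jet} implies that $P(t,t^\theta)$ vanishes at $t=1$ to order greater than $d/\omega$. The polynomial $P$ either has degree at most one in $y$ or has total degree at most two. As $\theta,1/\theta\notin\N$, its monomials give distinct powers of $t$. By the Vandermonde determinant, a nontrivial combination of $n$ distinct powers of $t$ vanishes at $t=1$ to order at most $n-1$. Thus the claim holds whenever
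\begin{equation}\label{eq:order}
n_d-1\le d/\omega.
\end{equation}

\emph{Case 1: $\mu\le d<2\mu$, and {\rm(a)} or {\rm(b)} holds.} Here $\omega\le1/2$ and $n_d-1\le2d-\mu+1\le2d$, so~\eqref{eq:order} holds.

\emph{Case 2: $\mu\le d<2\mu$, and {\rm(c)} holds.} Here $\xi=2$, $\mu<2$ and $d\in\{\mu,\mu+1,2,3\}$. For $d=\mu$ we have $n_d-1=2=d/\omega$. For $d=\mu+1$ we have $n_d-1=4\le d^2/\mu$, so this weight is excluded. For $d\in\{2,3\}$ we have $\mu>1$, and so
$$
P=P_1(t)y+P_0(t),\qquad \deg P_1\le d-2,\quad \deg P_0\le d.
$$
Since $\omega<1$, the conditions~\eqref{eq:jet} include $\kappa_{a,1}(P)=0$ for $a\le d-2$, which gives $P_1=0$. They also include $\kappa_{a,0}(P)=0$ for $a\le d$, which then gives $P_0=0$.

\emph{Case 3: $d=2\mu$ and $\mu<5/4$.} Here $\deg P\le2$, $n_d=6$ and $d/\omega=2\xi$. Under (a) we have $2\xi\ge5$, so~\eqref{eq:order} holds. Under (b) or (c) we have $2\le\xi\le d$. Then $\kappa_{0,0}$, $\kappa_{1,0}$ and $\kappa_{0,1}$ vanish on $P$, so $P$ is a quadratic form in $t-1$ and $y-1$. If $P\ne0$, each of its two complex linear factors vanishes on $y=t^\theta$ to order at most $2$ at $t=1$. But $P(t,t^\theta)$ vanishes there to order greater than $2\xi\ge4$. Hence $P=0$.
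\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem~\ref{thm:curve}}

\subsubsection{Ordinary blocks}
By Lemma~\ref{lem:small}, there is a constant $\gamma\in(0,1)$ such that~\eqref{eq:regular} holds whenever $F\in\Z[t,y]$ has weight $d\ge\mu$ and $\|F\|_I<\gamma$ on some block $I$. We call a block $I$ \emph{special} if there is an irreducible $F_I\in\Z[t,y]$ of weight at most $W_0$, which involves $y$, with $\|F_I\|_I<\gamma$. The other blocks are \emph{ordinary}.

A nonzero polynomial in $t$ alone, of weight at most $W_0$, has $O(1)$ zeros in $\cP(J_0)$. So by Lemma~\ref{lem:aux} and~\eqref{eq:local}, every ordinary block $I$ has $\#\cP(I)\ll U^{2\eps}$. The ordinary blocks therefore contribute $O(U^{\omega+2\eps})$ points.

\subsubsection{Special blocks}
Let $I$ be special, let $F=F_I$, and let $d$ be the weight of $F$. Then~\eqref{eq:regular} holds. Let $J=J_I$ be the largest interval which contains $I$, is a union of blocks, and satisfies $\|F\|_J<1$. Since $F$ takes integer values at integer points,
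\begin{equation}\label{eq:vanish}
F\text{ vanishes on }\cP(J).
\end{equation}

Suppose that $J\ne J_0$. Adding an adjacent block to $J$, we get an interval $J^+$ with $|J^+|\le2|J|$ and $\|F\|_{J^+}\ge1$. So for some $z$ with $|z|\le\delta$, the function
$$
g(t)=F\left(t,f(t)(1+z)\right)
$$
satisfies $\sup_{J^+}|g|\ge1$. It is a combination of at most $n_d$ powers of $t$ with bounded exponents. Also $|g|\le\eta$ throughout any block $I'$ with $\|F\|_{I'}\le\eta$. By Lemma~\ref{lem:TN} and~\eqref{eq:regular}, for $0<\eta\le1$ the number of such blocks $I'\subseteq J$ is
$$
\ll\frac{|J|}L\,\eta^{1/(n_d-1)}\le\frac{|J|}L\,\eta^{\mu/d^2}.
$$
On the other hand, by~\eqref{eq:vanish} and~\eqref{eq:local}, a block $I'\subseteq J$ with $\eta/2<\|F\|_{I'}\le\eta$ has
$$
\#\cP(I')\ll U^\eps\eta^{-\mu/d^2}.
$$
By~\eqref{eq:crude}, only $O(\log U)$ values $\eta=1,1/2,1/4,\ldots$ are needed. Hence
\begin{equation}\label{eq:zone}
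\#\cP(J)\ll U^{2\eps}|J|/L.
\end{equation}

\subsubsection{Concluding the proof}
Suppose first that $J_I\ne J_0$ for all special blocks $I$. Choose a minimal subfamily of the intervals $J_I$ with the same union. No point lies in three of its members, so their total length is $O(U)$. By~\eqref{eq:zone}, the special blocks contribute $O(U^{\omega+2\eps})$ points, and so $R\ll U^{\omega+2\eps}$.

Now suppose that $J_I=J_0$ for some $I$, and write $F=F_I=\sum a_{i,j}t^iy^j$, of weight $d$. Then
$$
\Bigl|\sum a_{i,j}U^iV^jv^{i+\theta j}\Bigr|<1\qquad(1\le v\le2).
$$
If the exponents $i+\theta j$ with $a_{i,j}\ne0$ were distinct, then by linear independence the maximum of the left side would be $\gg U^d$, which is impossible for large $U$. Hence $\theta=p/q$ is rational, and two of the pairs $(i,j)$ occurring in $F$ differ by a nonzero integer multiple of $(p,-q)$. It follows that $d\ge\max\{p,q\mu\}$. By~\eqref{eq:vanish} and~\eqref{eq:global},
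$$
R\ll U^{\mu/d+\eps}\le U^\eps\min\{V^{1/p},U^{1/q}\}.
$$
Since $\eps$ is arbitrary, the result follows.

\subsection{Proof of Theorem~\ref{thm:main}}

By dyadic subdivision, it is enough to prove both bounds for the solutions with $N\le n\le2N$. Note that the condition $s\ge N^{c/5}$ is preserved when $N$ decreases. Put $M=s^{-1/2}N^{c/2}$. Each $m$ corresponds to at most one $n$, so there are $O(M)$ solutions, and we may assume that $M,N\ge2$. Every solution satisfies
$$
m=M(n/N)^{c/2}\left(1+O(N^{-c})\right),\qquad n=N(m/M)^{2/c}\left(1+O(N^{-c})\right).
$$
We take $U=\min\{M,N\}$ and $V=\max\{M,N\}$. If $M\ge N$ we put $(t,y)=(n,m)$ and $\theta=c/2$. Otherwise we put $(t,y)=(m,n)$ and $\theta=2/c$. In both cases $\theta,1/\theta\notin\N$. With a suitable $A$ depending only on $c$, the solutions are among the points counted in Theorem~\ref{thm:curve}, for any $X\le N^c$.

If $c/2=p/q$, then $q\ge2$ and $p\ge c$. So in all cases
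$$
\rho\le M^{1/c}\le N^{1/2}.
$$

If $c>2$, then $V^2\le N^c$. We use (b) with $X=V^2$, for which the first term of the bound is $U^{1/2}\le N^{1/2}$. If $1<c<2$, then $U=M$ and $V=N$, and we may assume that $M>N^{1/2}$. We use (c) with $X=M^2\le N^c$, for which the first term is $V^{1/2}=N^{1/2}$. This proves~\eqref{eq:main1}.

Under the hypotheses of~\eqref{eq:main2} we have $V^2\le N^c$, and either $N^{5/2}\le N^c$ or $M^{5/2}\le N^c$. So (a) holds with $X=N^c$, and the first term is $M^{1/c}=s^{-1/(2c)}N^{1/2}$.

\subsection{Proof of Corollaries~\ref{cor:aver} and~\ref{cor:inter}}

In Corollary~\ref{cor:aver} we may assume that $\eps$ is small and that $S=N^{c/(2c-1)-\eps}>N^{1/2}$. If $c<5/2$, the values $s<N^{c/5}$ contribute at most $N^{c/5+1/2+o(1)}=o(N)$ to $\fQ_c(S,N)$, by~\eqref{eq:main1}. In all other cases~\eqref{eq:main2} applies, and the contribution is at most $S^{1-1/(2c)}N^{1/2+o(1)}=o(N)$.

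Thus for large $N$, at least $N/2$ of the numbers $\fl{n^c}$, $n\le N$, have square-free part $s>S$. The bound~\eqref{eq:main2} applies to each such $s$, so it occurs at most
$$
S^{-1/(2c)}N^{1/2+o(1)}\le N^{(c-1)/(2c-1)+\eps}
$$
times. Distinct square-free parts give distinct fields, and $\eps$ is arbitrary. This proves Corollary~\ref{cor:aver}.

For Corollary~\ref{cor:inter}, a common term $\fl{y^{c_1}}=\fl{t^{c_2}}\in[X,2X]$ gives a point counted in Theorem~\ref{thm:curve} with $U=X^{1/c_2}$, $V=X^{1/c_1}$ and $\theta=c_2/c_1$. Condition (a) holds, the first term is $X^{1/(c_1c_2)}$, and $\rho=X^{1/(qc_2)}$ when $\theta=p/q$. Dyadic summation gives the upper bounds. For $\theta=p/q$, the pairs $(t,y)=(k^q,k^p)$, $k\in\N$, give the lower bound.

\subsection{Proof of Theorem~\ref{thm:exist}}

Put $\alpha=2/c$ and $\nu=2-\alpha$, so that $0<\nu<1/4$. We look for an arithmetic progression on which the quadratic part of $m^\alpha$ disappears modulo $1$.

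For a large integer $k$, define $M=M_k$ by
$$
\alpha(\alpha-1)M^{-\nu}=2/k^2.
$$
Thus $k\asymp M^{\nu/2}=o(M^{1/8})$. Let $\psi(x)=x^\alpha-x^2/k^2$, so that $\psi''(M)=0$, and let $B=1+2/\nu$. For $M+M^{1/2}\le x\le M+(B+1)M^{1/2}$ we have
$$
-\psi''(x)=(2\nu+o(1))\frac{x-M}{k^2M}
$$
as $k\to\infty$, and therefore
\begin{equation}\label{eq:psi}
\frac{\nu}{k^2M^{1/2}}\le-\psi''(x)\ll\frac1{k^2M^{1/2}}.
\end{equation}
Hence $k^2\psi'$ decreases by at least $2$ on $[M+M^{1/2},M+BM^{1/2}]$. So this interval contains a point $x_0$ with $k^2\psi'(x_0)=-2a$ for some $a\in\Z$. The function
$$
g(x)=x^\alpha-(x-a)^2/k^2
$$
satisfies $g'(x_0)=0$ and $g''=\psi''$, and
$$
g(m)\equiv m^\alpha\pmod 1\qquad\text{for }m\equiv a\pmod k.
$$

Let $H=(6/\nu)^{1/2}kM^{1/4}=o(M^{1/2})$. By~\eqref{eq:psi}, on $[x_0,x_0+H]$ the function $g$ decreases by at least $3$, and $g'(x)\ll k^{-1}M^{-1/4}$. As $m\equiv a\pmod k$ runs through this interval, $g(m)$ therefore decreases by more than $2$, in steps of size $O(M^{-1/4})$. In particular it passes an integer. Hence there are integers $m=M+O(M^{1/2})$ and $n$ with
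$$
0\le n-m^\alpha\ll M^{-1/4}.
$$
Since $\alpha(c-1)=\nu<1/4$, the mean value theorem gives
$$
0\le n^c-m^2\ll M^{\nu-1/4}=o(1).
$$
Thus $\fl{n^c}=m^2$ for every large $k$.

Finally, $M_{k+1}-M_k\asymp M_k/k$, which is of larger order than $M_k^{1/2}$, so distinct large $k$ give distinct solutions. Since $n\asymp M_k^\alpha\asymp k^{2/(c-1)}$, we obtain $Q_c(1;N)\gg N^{(c-1)/2}$.

\end{document}
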